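\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Approximate Distances in Dynamic Subgraphs with Sublinear Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodes of a network go down and come back, and they take all their links with them. In the dynamic subgraph model, a set $S$ of active vertices in a graph with $m$ edges changes one vertex at a time, and queries refer to the subgraph induced by $S$. Connectivity has been maintained in sublinear time in this model since 2002. For distances, even approximate ones, no such bound was known on sparse graphs. For every constant $\epsilon>0$, we give a deterministic data structure for weighted undirected graphs with \emph{constant} stretch, $O(m^{2/3+\epsilon})$ \emph{worst-case} update time and $\Ot(m^{1/3})$ query time. With randomization we obtain stretch $O(k^2)$ and update time $\Ot(m^{2/3+1/k})$. Under the combinatorial clique hypothesis, the exponent $2/3$ is optimal for combinatorial algorithms, whatever the stretch.
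\end{abstract}

\section{Introduction}
The \emph{dynamic subgraph distance} problem is the following. We have an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and positive edge lengths $\ell$, and a set $S\subseteq V$ of active vertices. A vertex update switches one vertex on or off, that is, adds it to $S$ or removes it from $S$. An edge update inserts or deletes one edge. A query names $s,t\in S$ and asks for $d_S(s,t)$, their distance in the induced subgraph $G[S]$. A data structure has \emph{stretch} $\alpha$ if its answer lies between $d_S(s,t)$ and $\alpha\cdot d_S(s,t)$.

The model is due to Frigioni and Italiano \cite{FI}, who studied connectivity in planar graphs. Chan \cite{Chan} found the first sublinear bounds for connectivity in general graphs. Chan, P\v{a}tra\c{s}cu and Roditty \cite{CPR} lowered the amortized update time to $\Ot(m^{2/3})$,\footnote{$\Ot(\cdot)$ omits factors polylogarithmic in $m$, and $\lg$ is the binary logarithm.} with query time $\Ot(m^{1/3})$. They also pointed out that, for other problems with sublinear algorithms under edge updates, such bounds seem much harder to reach under vertex updates. Duan \cite{Duan} obtained $\Ot(m^{4/5})$ worst-case update time for connectivity, and Duan and Zhang \cite{DZ} improved this to $\Ot(m^{3/4})$ with randomization. None of these structures estimates distances.

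Distances are much better understood under edge updates alone. After a series of works including \cite{CZ,FGNS,KMP}, Haeupler, Long and Saranurak \cite{HLS} gave a deterministic oracle with constant stretch and $O(n^\epsilon)$ worst-case update time. Deleting the edges of a vertex one at a time turns it into a solution of our problem with update time $O(n^{1+\epsilon})$. On sparse graphs this is no better than running Dijkstra's algorithm. Another line of work considers a single batch of a bounded number of vertex failures. Duan, Gu and Ren \cite{DGR} gave approximate distance oracles for this setting, and Long \cite{Long} recently gave compact oracles with constant stretch. These oracles do not switch on new vertices or support an unbounded sequence of updates. Batches that also switch vertices on have been studied for connectivity; see \cite{LW}.

\subsection{Our Results}
We show that constant stretch costs almost nothing beyond the amortized bound for connectivity, even in the worst case. We know of no earlier structure with constant, or even polylogarithmic, stretch whose update and query times are both $O(m^{1-\delta})$ on all graphs, for any $\delta>0$. Table \ref{table} lists the bounds.

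The main contribution is a deterministic reduction from vertex updates to edge updates. It maintains a graph $G^*$ with $\Ot(m^{2/3})$ vertices. An update of $G$ becomes $\Ot(m^{2/3})$ edge updates of $G^*$, a query becomes one query in $G^*$, and the stretch grows by an absolute constant factor.

The plan comes from Duan and Zhang \cite{DZ}, who build on \cite{Chan,CPR,Duan}. They remove the vertices of low degree, replace each large component of the removed part by a meta-vertex, and replace each small one by artificial edges. We apply this dichotomy to a ball around every vertex. Several other ideas are also borrowed. Phases in which updated vertices join the small graph are from \cite{CPR}. Balls with nearby representatives are from \cite{TZ,ASZ}, and dynamic versions appear in \cite{FGNS,KMP}. Setting aside vertices that lie on too many stored paths is from \cite{PW}, and exponential weights for congestion go back at least to \cite{AAFPW}. What we add is a way to size the balls by weights that grow with use, together with a stretch analysis for balls computed at different times.

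\begin{table}[t]
\centering
\small
\caption{Results in the Dynamic Subgraph Model}
\label{table}
\begin{tabular}{cccl}
\hline
Stretch & Update time & Query time & Notes\\
\hline\hline
connectivity & $\Ot(m^{2/3})$ & $\Ot(m^{1/3})$ & Amortized, deterministic \cite{CPR}\\
connectivity & $\Ot(m^{3/4})$ & $\Ot(m^{1/4})$ & Worst case, randomized \cite{DZ}\\
\hline
$1$ & $\Ot(1)$ & $\Ot(m)$ & Dijkstra's algorithm\\
$2^{\poly(1/\epsilon)}$ & $O(n^{1+\epsilon})$ & $\Ot(1)$ & Worst case, deterministic \cite{HLS}\\
\hline
$2^{\poly(1/\epsilon)}$ & $O(m^{2/3+\epsilon})$ & $\Ot(m^{1/3})$ & Worst case, deterministic, this paper\\
$O(k^2)$ & $\Ot(m^{2/3+1/k})$ & $\Ot(m^{1/3})$ & Worst case, randomized, this paper\\
\hline
\end{tabular}
\end{table}

Any finite stretch decides connectivity, so the conditional lower bounds for connectivity apply. They allow polynomial pre-processing time and hold for every $\delta>0$. Under the combinatorial clique hypothesis, Jin and Xu \cite{JX} exclude combinatorial algorithms with update time $O(m^{2/3-\delta})$ and query time $O(m^{1-\delta})$. Under the OMv conjecture, Henzinger et al.~\cite{HKNS} exclude all algorithms with update time $O(m^{\beta-\delta})$ and query time $O(m^{1-\beta-\delta})$, for $0<\beta<1$. Our structure can be tuned to update time $O(m^{\beta+\epsilon})$ and query time $\Ot(m^{1-\beta})$ for every $2/3\le\beta<1$. We do not claim that the stretch or the space is optimal.

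Two extensions are given in the appendices: exact minimum spanning forest queries under vertex updates, and approximate distances in dynamic intersection graphs of boxes. The main result is the following.

\begin{thm}[Main Theorem]\label{thm_main}
Let $G$ be an undirected graph whose edge lengths are positive integers bounded by a polynomial in $m$, the current number of edges of $G$.
\begin{enumerate}[(a)]
\item For every constant $0<\epsilon\le1$, dynamic subgraph distances can be maintained deterministically with stretch $2^{\poly(1/\epsilon)}$, worst-case time $O(m^{2/3+\epsilon})$ per vertex or edge update, and query time $\Ot(m^{1/3})$. The pre-processing time and the space are $O(m^{4/3+\epsilon})$.
\item For every constant integer $k\ge2$, they can be maintained with stretch $O(k^2)$, worst-case update time $\Ot(m^{2/3+1/k})$ and query time $\Ot(m^{1/3})$. These bounds hold w.h.p.~against an oblivious adversary.
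\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec_pre}
We use three known results, all on the small graph $G^*$. In each, the graph has $N$ vertices. The dynamic graphs start without edges.

\begin{thm}[\cite{HLS}]\label{thm_hls}
Let $0<\epsilon\le1$ be a constant. For an undirected graph with positive integer lengths bounded by $\poly(N)$, there is a deterministic distance oracle under edge insertions and deletions with stretch $2^{\poly(1/\epsilon)}$, initialization time $O(N^{1+\epsilon})$, worst-case update time $O(N^\epsilon)$ and query time $O(\lg\lg N)$.
\end{thm}

\begin{thm}[\cite{BFH}]\label{thm_spanner}
For constant $k$, a $(2k-1)$-spanner with $\Ot(N^{1+1/k})$ edges of an unweighted graph can be maintained under edge insertions and deletions with polylogarithmic worst-case update time, w.h.p.~against an oblivious adversary.
\end{thm}

\begin{thm}[\cite{TZ,RTZ}]\label{thm_tz}
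For constant $k$ and a static weighted undirected graph with $m'$ edges, an oracle with stretch $2k-1$ and constant query time can be built deterministically in time $\Ot((m'+N)N^{1/k})$.
\end{thm}

We also need a classical fact \cite{DS,LO}, which is proved in Appendix \ref{app_cup} for completeness.

\begin{lem}\label{lem_cup}
There are at most $n$ cups, initially empty. In each round, a total of at most $\delta$ is poured into the cups, and then a fullest cup is emptied. Other cups may be emptied at any time. Then no cup ever holds more than $\delta(2+\ln n)$.
\end{lem}

Fix an integer $1\le\Delta\le\lceil m^{1/3}\rceil$. The main theorem uses the largest value. We describe the structure for one \emph{phase} of $q=O(m/\Delta)$ updates, and join the phases in Appendix \ref{app_space}. Within a phase, $m$, $n$ and $\deg(v)$ refer to the graph at its start. A vertex is \emph{touched} once it has been switched, or has been an endpoint of an updated edge, during the phase. Untouched isolated vertices are left out of $V$, since queries on them are trivial. Thus $n\le2m$. We put
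\[
\Gamma=\lceil 40\Delta(2+\ln n)\rceil=\Ot(\Delta).
\]

\section{The Data Structure}\label{sec_alg}
We begin with an outline. A component of low-degree vertices may have any diameter, so it cannot be replaced by one meta-vertex as it is for connectivity. We look instead at the surroundings of each vertex $u$. Up to some radius they are small, and we can afford artificial edges for the paths through them. At that radius they become large. Then $u$ can share a meta-vertex with many other vertices, at a detour proportional to the radius.

Unlike components, balls overlap, and one vertex could lie in nearly all of them. To prevent this, each vertex has a weight that grows whenever a ball uses it, and a ball is large once its \emph{weight} reaches $1$. Balls therefore shrink in crowded areas. From time to time the vertex whose weight has grown most is moved into $G^*$. We split $V$ into two sets.

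\begin{itemize}
\item $A$: initially, the active vertices with $\deg(v)\le\Delta$.
\item $X=V\setminus A$: the \emph{explicit} vertices, active or not.
\end{itemize}

The set $A$ only shrinks. A vertex leaves it when it is touched, or when it is \emph{promoted} in Step 4 below. So the vertices of $A$ are active and still have their original edges. Each $v\in A$ has a weight $w(v)$, initially $\deg(v)/\Gamma$, which never decreases. Its \emph{gain} is $w(v)-\deg(v)/\Gamma$. The weight of a set is the sum of the weights of its vertices.

\subsection{Balls and Meta-vertices}
A \emph{meta-vertex} $c$ has a \emph{scale}, which is a power of two, a \emph{core} $K_c\subseteq V$, and a \emph{location} $\loc(c)\in K_c$. It is \emph{open} when created. It is closed for good as soon as a vertex of $K_c$ leaves $A$ or the weight of $K_c$ exceeds $3$. A closed meta-vertex stays in the structure, but takes no new members. Let $M$ be the set of all meta-vertices created in the phase.

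Every $u\in A$ has a \emph{record}, built as follows. We use the fact, proved in Lemma \ref{lem_weight}, that all weights stay below $1$.

\begin{enumerate}[\bfseries Step 1]
\item Run Dijkstra's algorithm from $u$ in $G[A]$. Stop when the settled vertices have total weight at least $1$, or when no vertex is left to settle. The settled set is the \emph{ball} $K(u)$. Store the distance $d_u(v)$ for each $v\in K(u)$. If the ball has weight below $1$, set $r(u)=\infty$. Otherwise the last settled vertex $z$ differs from $u$, and the \emph{radius} $r(u)$ is the largest power of two not exceeding $d_u(z)$.

\item If $r(u)<\infty$, choose the \emph{anchor} $a(u)$. Take any open meta-vertex of scale $r(u)$ whose core meets $K(u)$. If there is none, create one with scale $r(u)$, core $K(u)$ and location $u$. The \emph{support} of the record is $K(u)\cup K_{a(u)}$. If $r(u)=\infty$, there is no anchor and the support is $K(u)$.

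\item For each $v$ in the support, multiply $w(v)$ by $1+\deg(u)/\Gamma$, and round up to a multiple of $\Gamma^{-2}$.

\item Add $\deg(u)$ to a global counter, which starts at $0$. If the counter is at least $\Delta$, reset it to $0$ and promote a vertex of $A$ with the largest gain, moving it to $X$.
\end{enumerate}

The record of $u$ is discarded when $u$ leaves $A$, or when a vertex of its support is touched. In the latter case it is rebuilt if $u$ is still in $A$. The promotion of another vertex does \emph{not} affect the record. Records may thus be out of date, but they keep the following properties.

\begin{lem}\label{lem_record}
Between updates, every $u\in A$ satisfies the following.
\begin{enumerate}[(a)]
\item If $G[A]$ has a path from $u$ to $v$ of length $\lambda<r(u)$, then $v\in K(u)$ and $d_u(v)\le\lambda$.
\item Every $v\in K(u)$ is active, and $d_S(u,v)\le d_u(v)$.
\item If $r(u)<\infty$, then $\loc(a(u))$ is active and $d_S(u,\loc(a(u)))\le4r(u)$.
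\end{enumerate}
\end{lem}

\begin{proof}
The current $G[A]$ is a subgraph of the graph searched in Step 1, and the search settled every vertex at distance less than $r(u)$. This gives (a).

The support lay in $A$ when the record was built, because the core of an open meta-vertex lies in $A$. None of its vertices has been touched since. They are therefore active and their edges are unchanged. Each $d_u(v)$ is the length of a path inside $K(u)$, which gives (b).

For (c), take $v\in K(u)\cap K_{a(u)}$. It is joined to $u$ inside $K(u)$ by a path shorter than $2r(u)$. The core is a ball of the same radius around $\loc(a(u))$. So $v$ is also joined to $\loc(a(u))$ inside the core by a path shorter than $2r(u)$.
\end{proof}

\subsection{Weights}
The weights limit both the size of a ball and the number of balls through a vertex. By the \emph{degree} of the record of $u$ we mean $\deg(u)$.

\begin{lem}\label{lem_weight}
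The following hold throughout the phase.
\begin{enumerate}[(a)]
\item All weights are below $1$. Building the record of $u$ raises the total weight by at most $10\deg(u)/\Gamma$.
\item Every ball has $\sum_{v\in K(u)}\deg(v)<2\Gamma$. Every support has fewer than $5\Gamma$ vertices.
\item For each vertex $v$, the records built in the phase whose support contains $v$ have total degree at most $\Gamma\lg\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) by induction over the records. Suppose that all weights are below $1$ when the record of $u$ is begun. Then $K(u)$ has weight below $2$, and the support has weight below $5$. Since $w(v)\ge\deg(v)/\Gamma\ge1/\Gamma$, we get (b). Rounding adds less than $\Gamma^{-2}\le w(v)\deg(u)/\Gamma$ to $w(v)$. So Step 3 adds at most $2w(v)\deg(u)/\Gamma$ to $w(v)$, and at most $10\deg(u)/\Gamma$ in total.

Regard the gain of each vertex as the content of a cup, which is emptied when the vertex leaves $A$. Each promotion empties a fullest cup and ends a round. The records of one round have total degree less than $2\Delta$, so they pour at most $20\Delta/\Gamma$. By Lemma \ref{lem_cup}, every gain after Step 3 is at most $(20\Delta/\Gamma)(2+\ln n)\le1/2$. The initial weights are at most $\Delta/\Gamma<1/2$. Hence all weights remain below $1$.

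For (c), each such record multiplies $w(v)$ by at least $1+\deg(u)/\Gamma\ge2^{\deg(u)/\Gamma}$. The weight starts at $1/\Gamma$ or more, and it stays below $1$.
\end{proof}

\begin{lem}\label{lem_count}
During the phase, $\Ot(m/\Delta)$ vertices leave $A$, and $|M|=\Ot(m/\Delta)$.
\end{lem}

\begin{proof}
Let $T$ be the total degree of all records built in the phase. The initial records contribute at most $2m$. A later record replaces one whose support contains a touched vertex, and at most $2q$ vertices are touched. By Lemma \ref{lem_weight}(c),
\[
T\le 2m+2q\Gamma\lg\Gamma=\Ot(m).
\]
There are at most $T/\Delta$ promotions, so at most $L=T/\Delta+2q$ vertices leave $A$. The total increase of all weights is at most $Y=10T/\Gamma$. Both $L$ and $Y$ are $\Ot(m/\Delta)$.

Fix one of the $O(\lg m)$ scales. By Step 2, the cores of the open meta-vertices of this scale are pairwise disjoint at all times. We count the meta-vertices of this scale in three groups.
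\begin{itemize}
\item At most $L$ are closed because a vertex leaves $A$.
\item At most $Y$ are closed because of their weight. Such a core had weight below $2$ when created, so it gained more than $1$ while open.
\item At most $2m/\Gamma+Y$ are open at the end, since each core has weight at least $1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Whole Structure}
Some vertices $x$ have a \emph{representative} $\phi(x)$ and an \emph{offset} $\rho(x)$.
\begin{itemize}
\item If $x\in X$, then $\phi(x)=x$ and $\rho(x)=0$. We also put $\loc(x)=x$.
\item If $x\in A$ has a record with $r(x)<\infty$, then $\phi(x)=a(x)$ and $\rho(x)=4r(x)$.
\end{itemize}
By Lemma \ref{lem_record}(c), every active $x$ with a representative satisfies
\begin{equation}\label{eq_offset}
d_S(x,\loc(\phi(x)))\le\rho(x).
\end{equation}

Next we define a multigraph $H$ on $V$. Its edges are called \emph{links}, and are of two kinds.
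\begin{itemize}
\item Every current edge of $G$ is a link, with its own length.
\item The record of $u$ contributes one artificial link $(x,y)$ for every edge $(x,u)$ and every edge $(v,y)$ with $v\in K(u)$. Its length is $\ell(x,u)+d_u(v)+\ell(v,y)$.
\end{itemize}
The endpoints $x$ and $y$ may be any vertices, including inactive ones.

As in \cite{DZ}, a table $D$ is kept for inactive vertices as well as active ones. Let $(x,y)$ be a link of length $\lambda$ whose endpoints have distinct representatives. It contributes the number $\rho(x)+\lambda+\rho(y)$ to the multiset $D[\phi(x),\phi(y)]$. The nonempty multisets, indexed by unordered pairs, are stored in balanced search trees. The graph $G^*$ is defined from $D$.
\begin{itemize}
\item Its vertex set is $(X\cap S)\cup M$.
\item Two of its vertices $p,p'$ are adjacent if $D[p,p']$ is nonempty. The length of the edge is $\min D[p,p']$.
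\end{itemize}

A vertex of $X\cap S$ has degree above $\Delta$, or has been promoted, or has been touched. By Lemma \ref{lem_count}, at most $N=\Ot(m/\Delta)$ vertices ever appear in $G^*$. We may therefore store $G^*$ on $N$ fixed slots, leaving isolated the slots that are unused or switched off. Its edge lengths are polynomially bounded in $m$. Write $d^*$ for distance in $G^*$.

\begin{lem}\label{lem_stretch}
Let $x,y\in S$ have representatives. Then
\[
d_S\bigl(\loc(\phi(x)),\loc(\phi(y))\bigr)\le d^*(\phi(x),\phi(y))\le 33\,d_S(x,y)+\rho(x)+\rho(y).
\]
\end{lem}

\begin{proof}
An edge of $G^*$ comes from a link whose two endpoints are active. By Lemma \ref{lem_record}(b), their distance in $G[S]$ is at most the length of the link. By \eqref{eq_offset}, the locations of the two ends of the edge are at distance at most its length. The first inequality follows by summing along a path.

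For the second, take a shortest path from $x\ne y$ to $y$ in $G[S]$, and cut it at its explicit vertices. These represent themselves with offset $0$, so we can treat each part separately. We may thus assume that the path is $x=u_0,u_1,\dots,u_{p+1}=y$ with $u_1,\dots,u_p\in A$. Let $\lambda(i,j)$ be its length from $u_i$ to $u_j$, and let $\lambda=\lambda(0,p+1)$.

We move along the path by links, starting at $u_0$. Suppose we are at $u_i$, where $i\le p$.

\begin{itemize}
\item \emph{The final jump.} If $i=p$, take the edge to $u_{p+1}$. If $i<p$ and $\lambda(i+1,p)<r(u_{i+1})$, then $u_p\in K(u_{i+1})$ by Lemma \ref{lem_record}(a). The record of $u_{i+1}$ then provides a link from $u_i$ to $u_{p+1}$ of length at most $\lambda(i,p+1)$, and we take it.

\item \emph{A step.} Otherwise $r=r(u_{i+1})$ is finite, and we call it the \emph{price} of the step. Let $j\le p$ be the least index with $\lambda(i+1,j)\ge r$. Let $l$ be the largest index in $\{i+1,\dots,j\}$ with $r(u_l)\le r$. It exists, as $i+1$ qualifies. We move to $u_l$. If $l=i+1$, we use an edge of $G$. If not, then $\lambda(i+1,l-1)<r$, so $u_{l-1}\in K(u_{i+1})$, and we use the corresponding artificial link. In both cases the link has length at most $\lambda(i,l)$. The vertex $u_l$ has a representative, and $\rho(u_l)\le4r$.
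\end{itemize}

Call a step \emph{full} if $l=j$. A full step advances along the path by at least its price. The prices of the full steps therefore sum to at most $\lambda$. If a step is not full, then $l+1\le j$, and $r(u_{l+1})>r$ by the choice of $l$. Finite radii are powers of two, so the next step, if there is one, has price at least $2r$.

Divide the steps into runs, ending a run at every full step and at the last step. The prices in a run sum to at most twice its last price. The last step, like every step, has price at most $\lambda$. Hence all prices together are at most $2\lambda+2\lambda=4\lambda$.

Now replace each visited vertex by its representative, and drop loops. This gives a walk in $G^*$. The links contribute at most $\lambda$ to its length. The offset of each intermediate vertex is paid twice, which contributes at most $2\cdot4\cdot4\lambda=32\lambda$. The two ends contribute $\rho(x)+\rho(y)$.
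\end{proof}

\subsection{Update and Query}
An update touches one or two vertices. We first move them to $X$, if they are in $A$. We then discard every record whose support contains one of them. These records are rebuilt one at a time, skipping any whose owner is no longer in $A$. Finally we carry out the update itself. All along, $H$, $D$ and $G^*$ are kept in agreement with their definitions.

\begin{lem}\label{lem_update}
An update takes $\Ot(m/\Delta)$ worst-case time, and causes $\Ot(m/\Delta)$ edge updates in $G^*$.
\end{lem}

\begin{proof}
Each vertex keeps a list of its links, and a list of the records whose support contains it. For each scale, it also keeps a pointer to the latest meta-vertex whose core contains it. Each open meta-vertex stores the weight of its core, and is closed by setting a flag. The gains are kept in a heap. Changing one number in $D$ takes $\Ot(1)$ time and causes at most two edge updates in $G^*$. So it suffices to bound the time.

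We first count the links at a vertex $u\in A$. It has $\deg(u)$ edges of $G$. For each neighbor, $u$ is the first endpoint of fewer than $2\Gamma$ links from that neighbor's record, by Lemma \ref{lem_weight}(b). For each neighbor $v$, it is the second endpoint of one link per unit of degree of the records whose ball contains $v$. By Lemma \ref{lem_weight}(c), there are at most $\Gamma\lg\Gamma$ of these. Thus $u$ has $\Ot(\Delta\deg(u))$ links. When $\phi(u)$ or $\rho(u)$ changes, we correct their contributions to $D$ in that much time.

We now go through the operations.
\begin{itemize}
\item \emph{Building or discarding the record of $u$.} Steps 1--3 take $\Ot(\Delta)$ time, by Lemma \ref{lem_weight}(b) and because each vertex lies in $O(\lg m)$ open cores. The record has fewer than $2\Gamma\deg(u)$ links. Among all representatives and offsets, only those of $u$ change. The total is $\Ot(\Delta\deg(u))$.

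\item \emph{Moving $v$ from $A$ to $X$.} We discard its record, close $O(\lg m)$ meta-vertices, and correct the contributions of its links. Since $v$ was not a representative before, these corrections insert all its edges in $G^*$. The time is $\Ot(\Delta^2)$.

\item \emph{Changing an edge.} At this point neither endpoint lies in a support. So no artificial link uses the edge, and only one link changes.

\item \emph{Switching an explicit vertex $v$.} To switch it off, delete its at most $N$ edges in $G^*$. To switch it on, look up $D[v,p]$ for each vertex $p$ of $G^*$. The table does not change. The time is $\Ot(N)$.
\end{itemize}

By Lemma \ref{lem_weight}(c), the records rebuilt in one update have total degree at most $2\Gamma\lg\Gamma$. They cost $\Ot(\Delta^2)$ time. They also trigger at most $1+2\Gamma\lg\Gamma/\Delta=\Ot(1)$ promotions, and a promotion causes no rebuilding. The total time is $\Ot(\Delta^2+N)=\Ot(m/\Delta)$.
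\end{proof}

To answer a query on $s\ne t$, we look for an active vertex $s'$ near $s$ that has a representative, along with a cost $\sigma_s$. If $s\in X$, put $s'=s$ and $\sigma_s=0$. If $s\in A$, scan the edges $(v,y)$ with $v\in K(s)$ and $y\in X\cap S$, and minimize $d_s(v)+\ell(v,y)$.
\begin{itemize}
\item If the minimum is less than $r(s)$, let $s'$ be the corresponding $y$, and let $\sigma_s$ be the minimum.
\item Otherwise, if $r(s)<\infty$, put $s'=s$ and $\sigma_s=\rho(s)$.
\item Otherwise $s'$ is undefined.
\end{itemize}
Define $t'$ and $\sigma_t$ in the same way. Let $\tilde d$ be the estimate of an oracle of stretch $\alpha$ on $G^*$. The answer is the smallest of
\[
d_s(t),\qquad d_t(s),\qquad \sigma_s+\tilde d(\phi(s'),\phi(t'))+\sigma_t,
\]
where an undefined quantity counts as $\infty$.

\begin{lem}\label{lem_query}
A query takes $\Ot(\Delta)$ time plus at most one query in $G^*$. The answer has stretch at most $107\alpha$.
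\end{lem}

\begin{proof}
The time bound follows from Lemma \ref{lem_weight}(b). By Lemma \ref{lem_record}(b) and \eqref{eq_offset}, we have $d_S(s,\loc(\phi(s')))\le\sigma_s$, and likewise for $t$. With Lemmas \ref{lem_record}(b) and \ref{lem_stretch}, this shows that none of the three quantities is below $d=d_S(s,t)$.

Let $d$ be finite, and let $\pi$ be a shortest path. If $\pi$ lies in $A$ and $d<\max\{r(s),r(t)\}$, the answer is exact by Lemma \ref{lem_record}(a). Suppose this is not the case. We claim that $s'$ is defined, and that either $s'\in X$ and $\sigma_s\le d$, or $s'=s$ and $\sigma_s\le4d$.

The claim is clear if $s\in X$. If $s\in A$ and $d<r(s)$, then $\pi$ contains an explicit vertex. By Lemma \ref{lem_record}(a), the scan finds the first such vertex with value at most $d$, so the first alternative holds. If $s\in A$ and $d\ge r(s)$, then either the scan succeeds and $\sigma_s<r(s)\le d$, or $s'=s$ and $\sigma_s=4r(s)\le4d$.

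In both alternatives $33\,d_S(s,s')+\rho(s')\le33d$. The same holds for $t$. Lemma \ref{lem_stretch} and the triangle inequality give $d^*(\phi(s'),\phi(t'))\le99d$. The answer is at most $8d+99\alpha d\le107\alpha d$.
\end{proof}

Appendix \ref{app_space} bounds the pre-processing time, joins the phases, and derives Theorem \ref{thm_main} from Lemmas \ref{lem_update} and \ref{lem_query}.

\appendix

\section{Emptying the Fullest Cup}\label{app_cup}
\begin{proof}[Proof of Lemma \ref{lem_cup}]
Add empty cups so that there are exactly $n$. Let $\mu_j$ be the average content of the $j$ fullest cups. We show that, at the start of each round,
\[
\mu_j\le\delta\Bigl(1+\sum_{i=j+1}^{n}\frac1i\Bigr)\qquad\text{for }1\le j\le n.
\]
This is true initially, and emptying extra cups only helps. Pouring raises $\mu_j$ by at most $\delta/j$. Now a fullest cup is emptied. For $j<n$, the new $\mu_j$ is at most the value of $\mu_{j+1}$ just before, which gives the bound. The new $\mu_n$ is at most $(1-1/n)(\delta+\delta/n)\le\delta$.

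In particular, $\mu_1\le\delta(1+\ln n)$ at the start of a round, and at most $\delta$ is added during the round.
\end{proof}

\section{Space Complexity and Pre-processing Time}\label{app_space}
\begin{lem}\label{lem_pre}
The structure for one phase can be built in $\Ot(m\Delta)$ time, with $\Ot(m\Delta)$ edge updates to an initially empty $G^*$.
\end{lem}

\begin{proof}
Enter the edges of $G$ as links. Then build the records one at a time, skipping vertices that have been promoted meanwhile. The costs are as in the proof of Lemma \ref{lem_update}. The records take $\sum_u\Ot(\Delta\deg(u))=\Ot(m\Delta)$ time. There are at most $2m/\Delta$ promotions, and each takes $\Ot(\Delta^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first remove the limit on the number of updates, by the usual rebuilding in the background. Divide the updates into epochs. An epoch that begins with $m$ edges has $2\lceil m/(8\Delta)\rceil$ updates. The number of edges changes by at most a constant factor in an epoch; graphs with $O(1)$ edges are handled by brute force.

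We keep two copies of $(G,S)$, both up to date at the start of an epoch. One carries the structure that answers queries. During the first half of the epoch the other copy is frozen. We erase its old structure and build a new one, including the oracle on $G^*$, and spread this work evenly. During the second half, the new structure processes the updates of the epoch in order, two at a time. It catches up at the end of the epoch, and the copies exchange roles.

Each structure receives the updates of two epochs, so $q=O(m/\Delta)$ as required. By Lemma \ref{lem_pre}, the construction adds $\Ot(\Delta^2)$ time and edge updates of $G^*$ to each update. Erasing the old structure takes no longer than the work spent on it, which is $O(m/\Delta)$ times the update time. Now let $\Delta=\lceil m^{1/3}\rceil$. Each update causes $\Ot(m^{2/3})$ edge updates in graphs with $N=\Ot(m^{2/3})$ slots. We may assume $N\ge m^{2/3}$, so the lengths in $G^*$ are polynomial in $N$.

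\begin{itemize}
\item \textbf{Part (a).} Run the oracle of Theorem \ref{thm_hls} on $G^*$ with parameter $\epsilon/2$. Lemmas \ref{lem_update} and \ref{lem_query} give the update time, the query time and the stretch. A whole phase, including its construction, takes $O(m^{4/3+\epsilon})$ time. This bounds the pre-processing time and the space.

\item \textbf{Part (b).} Group the edges of $G^*$ by $\lfloor\lg(\text{length})\rfloor$. For each group, maintain a $(4k-1)$-spanner by Theorem \ref{thm_spanner}. The reduction is deterministic and does not look at the spanners, so their updates are oblivious. Their union, with the true lengths, has stretch at most $2(4k-1)$ and $\Ot(N^{1+1/(2k)})$ edges. After the construction, and after each update of $(G,S)$, build the oracle of Theorem \ref{thm_tz} on this union with parameter $2k$. This takes $\Ot(N^{1+1/k})=\Ot(m^{2/3+1/k})$ time. We obtain $\alpha=2(4k-1)^2$ in Lemma \ref{lem_query}.\qedhere
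\end{itemize}
\end{proof}

For the trade-off stated in the introduction, take $\Delta=\lceil m^{1-\beta}\rceil$ in part (a).

\section{Extension to Minimum Spanning Forests}
Let $b_S(s,t)$ be the least $\beta$ such that $s$ and $t$ are joined in $G[S]$ by a path whose edges all have length at most $\beta$. If the lengths are distinct, an edge $(s,t)$ of $G[S]$ is in its minimum spanning forest exactly when $b_S(s,t)=\ell(s,t)$.

\begin{thm}
Under vertex and edge updates, $b_S(s,t)$ can be computed exactly with worst-case update time $m^{2/3+o(1)}$ and query time $\Ot(m^{1/3})$, w.h.p.~against an oblivious adversary.
\end{thm}

\begin{proof}
We make three changes to Section \ref{sec_alg}.
\begin{itemize}
\item Wherever lengths or offsets were added, we take their maximum. This applies to Dijkstra's algorithm, the links, the table $D$ and the query.
\item In Step 1, a finite radius is $r(u)=d_u(z)$, without rounding. The offset is $\rho(u)=r(u)$.
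\item There are no cores, and the support is $K(u)$. At the start of the phase, each vertex $v$ draws $\theta_v$ uniformly from $[0,1]$. The anchor of $u$ is located at some $v\in K(u)$ with $\theta_v\le c\,w(v)\ln m$, where $c$ is a large constant. We use one meta-vertex per location.
\end{itemize}

The balls, weights and promotions do not depend on the values $\theta_v$. Lemma \ref{lem_weight} and the bounds on $T$, $L$ and $Y$ in Lemma \ref{lem_count} are unchanged. A ball of weight at least $1$ lacks a suitable $v$ with probability at most $m^{-c}$. So w.h.p.~all $\Ot(m)$ records get the anchors they need. The final weights sum to $\Ot(m/\Delta)$, and a Chernoff bound gives $|M|=\Ot(m/\Delta)$ w.h.p. Lemmas \ref{lem_update} and \ref{lem_pre} follow as before. Lemma \ref{lem_record} holds for $b_S$, with $r(u)$ in place of $4r(u)$. Hence answers are never too small.

Consider a path in $G[S]$ with interior in $A$ and all lengths at most $\beta$, whose ends have representatives and offsets at most $\beta$. Follow its edges as long as the next vertex is the far end or has radius at most $\beta$. If the next vertex is interior and has radius above $\beta$, its ball contains the rest of the interior, and one link reaches the far end. All links and offsets used are at most $\beta$. So the representatives of the ends are joined in $G^*$ by edges of length at most $\beta$. General paths are cut at their explicit vertices.

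Now let $\beta=b_S(s,t)$. The case analysis of Lemma \ref{lem_query} shows that either $d_s(t)$ or $d_t(s)$ equals $\beta$, or $\sigma_s,\sigma_t\le\beta$. In the latter case $b_S(s',t')\le\beta$, and the previous paragraph applies to $s'$ and $t'$. Thus the answer is exact, provided that the query in $G^*$ is exact.

A minimum spanning forest of $G^*$ can be maintained deterministically in $N^{o(1)}$ worst-case time per edge update \cite{CGLNPS}. Dynamic trees \cite{ST} return the longest edge on a path of this forest in $O(\lg N)$ time. The phases are joined as in Appendix \ref{app_space}.
\end{proof}

\section{Extension to Intersection Graphs of Boxes}
Chan \cite{Chan} reduced dynamic connectivity of boxes to subgraph connectivity by covering the intersection graph with complete bipartite graphs. Such a reduction also preserves distances up to a factor of two.

\begin{thm}
Fix a dimension $h$ and a constant $0<\epsilon\le1$. Consider a set of $n$ closed axis-parallel boxes with integer coordinates in $[0,n^{O(1)}]$, subject to insertions and deletions. Distances in their intersection graph can be maintained deterministically with stretch $2^{\poly(1/\epsilon)}$, worst-case update time $O(n^{2/3+\epsilon})$ and query time $\Ot(n^{1/3})$.
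\end{thm}

\begin{proof}
For a box $a$ and a coordinate $i$, partition the integers in the $i$th side of $a$ into $O(\lg n)$ dyadic intervals, forming a set $I_i^0(a)$. Let $I_i^1(a)$ be the set of the $O(\lg n)$ dyadic intervals that contain the left endpoint of that side.

A \emph{key} consists of bits $e_1,\dots,e_h$ and dyadic intervals $J_1,\dots,J_h$. A box $a$ is on the \emph{left} of the key if $J_i\in I_i^{e_i}(a)$ for all $i$. It is on the \emph{right} if $J_i\in I_i^{1-e_i}(a)$ for all $i$. Two intervals meet exactly when one contains the left endpoint of the other. So two boxes intersect exactly when they are on opposite sides of some key.

Let $G$ join each box to its $\Ot(1)$ keys by edges of length $1$. Boxes are always active. A key is active when both of its sides are nonempty. Then $m=\Ot(n)$, and inserting or deleting a box takes $\Ot(1)$ vertex and edge updates.

Intersecting boxes are at distance $2$ in $G[S]$. Conversely, two boxes adjacent to the same active key either intersect, or both intersect a box on the other side of the key. Hence $d_S$ lies between the distance in the intersection graph and twice that distance. Apply Theorem \ref{thm_main}(a) with parameter $\epsilon/2$.
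\end{proof}

\end{document}
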